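\documentclass[leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\lexp}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\Hom}{Hom}

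\begin{document}

\title{Rings of automorphic forms on zip strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sections of all automorphic vector bundles on a stack of $G$-zips form a ring, graded by the characters of a maximal torus. Koskivirta conjectured that this ring is finitely generated. We prove the conjecture for every reductive group and every cocharacter, and more generally for every connected algebraic zip datum. By running the induction of Pink, Wedhorn and Ziegler on rings of invariants, we obtain the same result for all closed Bruhat strata and for the compactification of each zip stratum by its canonical filtration.

In all these cases we also determine the saturated cone of weights. It is a linear projection of an explicit slice of the tensor product cone of a Levi subgroup.
\end{abstract}


\section{Introduction}

\subsection{Background}

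Let $G$ be a connected reductive group over a finite field $\BF_q$, and let $\mu$ be a cocharacter of $G$ over an algebraic closure~$k$. The stack of $G$-zips of type $\mu$ is the quotient $[E\backslash G_k]$ of $G_k$ by a zip group~$E$ (\cite{PWZ11}, \cite{PWZ15}). The special fiber of a Shimura variety of Hodge type at a hyperspecial prime maps smoothly to such a stack (\cite{Zha}), and its automorphic vector bundles $\CV(\lambda)$ are pulled back from there. A section of $\CV(\lambda)$ on the stack is thus an automorphic form mod $p$ that exists on all these Shimura varieties at once. The Hasse invariants of \cite{KW} are examples, and those of \cite{GK19} are their analogues on strata.

Koskivirta assembled these sections into the ring
$$R_{\rm zip}\ =\ \bigoplus_{\lambda} H^0\bigl([E\backslash G_k],\CV(\lambda)\bigr)$$
and conjectured that it is a finitely generated $k$-algebra (\cite{Kos19}, Conjecture 5.1.4, and \cite{Kos24a}, Conjecture~1). He proved this for $\mathrm{Sp}_4$ in \cite{Kos19}. In \cite{Kos24a} he proved it for the forms of $\mathrm{GL}_3$ and in the two extreme cases where the parabolic of $\mu$ is $G$ or a Borel subgroup. He showed there also that the subring coming from line bundles is always finitely generated. The individual graded pieces of $R_{\rm zip}$ were described by Imai and Koskivirta \cite{IK21}. The conjecture is an instance of Hilbert's fourteenth problem, because $R_{\rm zip}$ is the ring of invariants in $k[G]$ of a unipotent group whose definition involves Frobenius.

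A related problem is to determine the \emph{zip cone}, that is, the set of $\lambda$ for which some positive multiple occurs in $R_{\rm zip}$. Goldring and Koskivirta \cite{GK18} conjectured that it is also the cone of weights of all automorphic forms mod $p$, and Koskivirta \cite{Kos24b} proved this for Siegel varieties. The cone itself has been computed for a number of groups of small rank (\cite{GK18}, \cite{GK22a}). For general groups the literature gives inner bounds, a characterization of the cases in which the cone is spanned by partial Hasse invariants (\cite{IK26}), and outer bounds (\cite{GK22b}). In \cite{Kos23} it is noted that the cone was unknown already for $\mathrm{Sp}_8$.

In this article we solve both problems for arbitrary $(G,\mu)$, and we do the same on strata.

\subsection{Main results}

Let $k$ be any algebraically closed field and $\CZ=(G,P,Q,\varphi)$ a connected algebraic zip datum over~$k$. As explained in Section~\ref{Rings}, we may assume that $P$ and $Q$ are standard with respect to a Borel subgroup $B$ and a maximal torus $T\subset B$. We may also view $\varphi$ as an isogeny $L\to M$ between their standard Levi components, with $\varphi(T)=T$ and $\varphi(B\cap L)=B\cap M$. Let $U$ and $V$ be the unipotent radicals of $P$ and~$Q$. The zip group
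$$E\ =\ \{(ul,v\varphi(l))\mid u\in U,\ v\in V,\ l\in L\}$$
acts on $G$ by $(p,q)\cdot g=pgq^{-1}$. Let $E^+\subset E$ be the subgroup where $l$ lies in the unipotent radical of $B\cap L$, and let $W$ be the Weyl group.

\begin{definition}\label{1Def}
For $y\in W$ let $X_y\subset G$ be the closure of $B\dot yB$, and set $R_y:=k[X_y]^{E^+}$. For $\lambda\in X^*(T)$ let $R_{y,\lambda}\subset R_y$ be the space of all $f$ with $f(t^{-1}g\varphi(t))=\lambda(t)f(g)$ for $t\in T$. Let $C_y$ be the set of all $\lambda\in X^*(T)_\BQ$ such that $R_{y,n\lambda}\neq0$ for some $n\geq1$.
\end{definition}

For the longest element $w_0$ we have $X_{w_0}=G$. For a stack of $G$-zips, $R_{w_0}$ is the ring $R_{\rm zip}$ and $C_{w_0}$ is the zip cone. We prove (Theorem~\ref{FG} and Corollary~\ref{FrobFG}):

\begin{theorem}\label{1FG}
The $k$-algebra $R_{w_0}$ is finitely generated. In particular Koskivirta's conjecture holds for all $(G,\mu)$.
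\end{theorem}

Let $I$ and $J$ be the types of $P$ and $Q$, and $\psi\colon I\to J$ the bijection induced by~$\varphi$. The zip strata $G^w$ are indexed by the set $\lexp{I}{W}$ of shortest representatives of $W_I\backslash W$. The induction of \cite{PWZ11} attaches to each $w\in\lexp{I}{W}$ a chain $I=K_0\supset K_1\supset\cdots$ (Construction~\ref{Stages}). Let $y_n$ be the longest element of $W_{K_n}wW_{\psi(K_n)}$. We call the pairs $(K_n,y_n)$ the \emph{stages} of~$\CZ$.

For $n=0$ the ring $R_{y_n}$ is the ring of automorphic forms on a closed Bruhat stratum; this case includes $(I,w_0)$. For large $n$ it is the ring of forms on a proper cover of the closure of $G^w$, with values in the bundles coming from the graded pieces of the canonical filtration. We prove (Theorem~\ref{FG}):

\begin{theorem}\label{1Strata}
For every stage $(K,y)$ the ring $R_y$ is a finitely generated normal domain.
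\end{theorem}

For a connected reductive group $H$ let $\CT(H)$ be its \emph{tensor cone}. It consists of the triples $(\alpha,\beta,\lambda)$ of rational dominant weights such that, for the complex group with the same root datum, the irreducible representation $V(n\lambda)$ occurs in $V(n\alpha)\otimes V(n\beta)$ for some $n\geq1$. Its defining inequalities are known explicitly (\cite{BS}, \cite{BK}). Let $L_K$ be the standard Levi subgroup of type~$K$, and let $\CE_y$ be the set of positive roots $\beta$ with $\ell(ys_\beta)=\ell(y)-1$. We prove (Theorem~\ref{Cone}):

\begin{theorem}\label{1Cone}
For every stage $(K,y)$, a weight $\lambda\in X^*(T)_\BQ$ lies in $C_y$ if and only if there exists $\nu\in X^*(T)_\BQ$ with
$$\langle\nu,\beta^\vee\rangle\geq0\ \text{ for all }\beta\in\CE_y
\qquad\text{and}\qquad
(-y\nu,\ \nu\circ\varphi,\ \lambda)\in\CT(L_K).$$
\end{theorem}

We do not prove finite generation of $R_y$ for all $y\in W$. Nor do we treat the restrictions of the original bundles $\CV(\lambda)$ to closed zip strata other than Bruhat strata.

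\subsection{Applications}

Consider the stack of $G$-zips of type $\mu$. Let $F$ be the Frobenius endomorphism of $G$ and $w_I$ the longest element of~$W_I$. Theorem~\ref{1Cone} says that $\lambda$ lies in the zip cone if and only if
$$(\xi,\ -w_I(\xi\circ F),\ \lambda)\ \in\ \CT(L)$$
for some rational dominant weight $\xi$ of $G$ (Corollary~\ref{FrobCone}). So the zip cone is rational polyhedral and can be computed by linear programming. For a fixed root datum and large $q$, it is cut out by one finite list of inequalities whose coefficients are polynomials in~$q$.

Theorem~\ref{1FG} implies that the weights of nonzero forms on the stack make up a finitely generated monoid. It also implies that the dimensions of the spaces of forms are eventually quasi-polynomial along every ray (Corollary~\ref{FrobFG}).

\subsection{Contents of the paper}

Section~\ref{Prelim} contains the invariant theory that we need. In Section~\ref{Rings} we identify the rings $R_y$ with rings of sections. Section~\ref{Induction} carries out the induction step: along the chain $K_0\supset K_1\supset\cdots$ the acting unipotent group grows, but its orbits on the relevant Bruhat cell do not change. At the end of the chain we can divide by two full unipotent radicals, and what remains is a multiplicity free algebra for $L_K\times L_K$. From this we deduce finite generation in Section~\ref{Finite} and the description of the weights in Section~\ref{Weights}. Section~\ref{Frobenius} treats stacks of $G$-zips.

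\medskip
The induction is adapted from Section~4 of \cite{PWZ11}, and its combinatorics goes back to B\'edard and Lusztig (see \cite{Lus}). The results of Section~\ref{Prelim} are classical. In particular the contraction in Proposition~\ref{Contraction} is due to Popov \cite{Pop} and Grosshans \cite{Gro92}; we include proofs in the form that we use. The invariance of forms under $U\times V$ was exploited by Goldring and Koskivirta \cite{GK22b} to bound the zip cone from above.


\section{Preliminaries on invariants and Schubert varieties}\label{Prelim}

All algebraic groups are reduced linear algebraic groups over~$k$.

\subsection{Highest weight vectors in algebras}

Let $H$ be a connected reductive group with opposite Borel subgroups $T_HN$ and $T_HN^-$. The positive roots are those of~$N$. By an \emph{$H$-algebra} we mean a commutative $k$-algebra with a rational action of $H$ by automorphisms. For a dominant weight $\gamma$ set
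$$\nabla(\gamma)\ :=\ \{f\in k[H]\mid f(tnx)=\gamma(t)f(x)\text{ for }t\in T_H,\ n\in N^-,\ x\in H\},$$
with $H$ acting by right translation. This is the space of sections of a line bundle on the flag variety of~$H$.

\begin{theorem}[Nagata, Haboush, Had\v{z}iev, Grosshans]\label{Grosshans}
Let $A'$ be a finitely generated $H$-algebra. Then $A'^N$ is finitely generated. If $A'\to A$ is a finite homomorphism of $H$-algebras, then $A^N$ is finite over~$A'^N$.
\end{theorem}

\begin{proof}
The first assertion is \cite{Gro97}, Theorem 9.4. For the second, apply the first to $A'\oplus A\epsilon$ with $\epsilon^2=0$. The ideal $A^N\epsilon$ in its ring of invariants is then finitely generated, so $A^N$ is a finite $A'^N$-module.
\end{proof}

For an $H$-algebra $A$ let $C_H(A)\subset X^*(T_H)_\BQ$ be the set of all $\lambda$ such that $n\lambda$ is a weight of $A^N$ for some $n\geq1$.

\begin{lemma}\label{Integral}
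Let $A'\to A$ be a homomorphism of $H$-algebras. If $A$ is a domain that is integral over the image of $A'$, then $C_H(A)\subset C_H(A')$.
\end{lemma}

\begin{proof}
Take $0\neq f\in A^N$ of weight $\lambda$. It lies in a finite dimensional submodule of $A$, which is integral over some finitely generated $H$-stable subalgebra of~$A'$. Thus we may assume that $A'$ is finitely generated and that $A$ is finite over it. By Theorem~\ref{Grosshans} there is an equation $f^d+a_1f^{d-1}+\cdots+a_d=0$ with $a_i\in A'^N$. Taking its component of weight $d\lambda$, we may assume that $a_i$ has weight~$i\lambda$. Since $f^d\neq0$, some $a_i$ is nonzero.
\end{proof}

For dominant weights $\alpha,\beta,\lambda$ let $c^\lambda_{\alpha\beta}$ be the multiplicity of $V(\lambda)$ in $V(\alpha)\otimes V(\beta)$ for the complex group with the root datum of~$H$.

\begin{proposition}\label{LR}
The $\lambda$-weight space of $(\nabla(\alpha)\otimes\nabla(\beta))^N$ has dimension $c^\lambda_{\alpha\beta}$. If it is nonzero, then so is $c^{m\lambda}_{m\alpha,m\beta}$ for all $m\geq1$.
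\end{proposition}

\begin{proof}
The space in question is $\Hom_H(\Delta(\lambda),\nabla(\alpha)\otimes\nabla(\beta))$, where $\Delta(\lambda)$ is the Weyl module. By the theorem of Donkin and Mathieu, the tensor product has a filtration with quotients of the form $\nabla(\gamma)$. The dimension of the $\Hom$ space is the number of quotients $\nabla(\lambda)$ in it (\cite{Jan}, II.2.13, II.4.16, II.4.21). As the character of each $\nabla(\gamma)$ is given by Weyl's formula, this number is $c^\lambda_{\alpha\beta}$. For the last assertion take $m$-th powers in the domain $k[H\times H]$.
\end{proof}

\subsection{Multiplicity free algebras}

For a monoid $\Gamma$ of dominant weights consider the $H$-algebra
$$S(\Gamma)\ :=\ \bigoplus_{\gamma\in\Gamma}\nabla(\gamma)\ \subset\ k[H].$$
It is a domain. If $\Gamma$ is finitely generated, then so is $S(\Gamma)$. Indeed, it is the ring of invariants of a torus in the tensor product of $k[\Gamma]$ with the algebra $\bigoplus_\gamma\nabla(\gamma)$ of all left $N^-$-invariant functions, and the latter is finitely generated by Theorem~\ref{Grosshans}.

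\begin{proposition}\label{Contraction}
Let $A$ be an $H$-algebra. Assume that $A^N$ has a basis $(f_\gamma)_{\gamma\in\Gamma}$ indexed by a finitely generated monoid $\Gamma$ of dominant weights, where $f_\gamma$ has weight $\gamma$ and $f_\gamma f_{\gamma'}=f_{\gamma+\gamma'}$. Then:
\begin{itemize}
\item[(a)] The algebra $A$ is finitely generated.
\item[(b)] For any homomorphism of connected reductive groups $H'\to H$ we have $C_{H'}(A)=C_{H'}(S(\Gamma))$.
\end{itemize}
\end{proposition}

\begin{proof}
Define the \emph{height} of a weight as its pairing with the sum of the positive coroots. Let $A_n$ be the largest submodule of $A$ all of whose weights have height $\leq n$. These submodules exhaust $A$ and satisfy $A_mA_n\subset A_{m+n}$. We have $A_{-1}=0$, because every nonzero module has a dominant weight.

A weight vector of height $n$ in $A_n$ is fixed by~$N$. So the height $n$ component of any $a\in A_n$ has the form $\sum_\gamma c_\gamma(a)f_\gamma$, summed over the $\gamma\in\Gamma$ of height~$n$. Since $N^-$ changes a weight vector only by terms of smaller height, the function $x\mapsto c_\gamma(xa)$ on $H$ lies in~$\nabla(\gamma)$. Summing over $\gamma$ gives a homomorphism of $H$-modules $\theta_n\colon A_n\to S(\Gamma)$.

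An element lies in the kernel of $\theta_n$ if and only if the submodule it generates has no weight of height~$n$. Thus the kernel is $A_{n-1}$. Moreover, the height $m+n$ component of a product of elements of $A_m$ and $A_n$ is the product of their components of heights $m$ and~$n$. Hence the $\theta_n$ combine to an embedding of $H$-algebras
$$\gr A\ \hookrightarrow\ S(\Gamma).$$

We claim that this embedding is integral. Take $\gamma\in\Gamma$ of height~$n$. All weights of the submodule generated by $f_\gamma$, other than $\gamma$, have height less than~$n$. So $f_\gamma\in A_n$, and $\theta_n(f_\gamma)$ is a nonzero element of~$\nabla(\gamma)$. The subspace $\gr A\cap\nabla(\gamma)$ is therefore nonzero and $H$-stable. As $H$ acts transitively on its flag variety, this linear system has no base points. The section ring $\bigoplus_{m\geq0}\nabla(m\gamma)$ is therefore finite over the subalgebra that it generates, which proves the claim.

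Since $S(\Gamma)$ is finitely generated, the Artin--Tate lemma now shows that $\gr A$ is finitely generated. Lifts of homogeneous generators generate $A$, by induction on~$n$. This proves~(a).

For (b), let $f\in A$ be a highest weight vector for $H'$, and take $n$ minimal with $f\in A_n$. Then $\theta_n(f)$ is a highest weight vector of the same weight, so $C_{H'}(A)\subset C_{H'}(S(\Gamma))$. Conversely, the Rees algebra $\tilde A:=\bigoplus_nA_nt^n\subset A[t]$ surjects onto $\gr A$. Lemma~\ref{Integral} therefore gives $C_{H'}(S(\Gamma))\subset C_{H'}(\tilde A)$. Any nonzero coefficient of a highest weight vector in $\tilde A$ is a highest weight vector in $A$ of the same weight, so $C_{H'}(\tilde A)\subset C_{H'}(A)$.
\end{proof}

\subsection{Weyl groups, parabolics, and Schubert varieties}

Let $G$ be a connected reductive group with a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $\Phi\supset\Phi^+$ be its roots and the roots of~$B$, and let $(W,S)$ be its Weyl group. For $K\subset S$ let $P_K=U_K\rtimes L_K$ be the standard parabolic subgroup, and let $\Phi_K$ be the root system of~$L_K$. We write $N_K:=U_\emptyset\cap L_K$ for the maximal unipotent subgroup of $L_K$ contained in~$B$. Every $U_K$ is normal in~$B$.

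Let $K,K'\subset S$, and let $x$ be the shortest element of its double coset $W_KxW_{K'}$. By \cite{PWZ11}, Propositions 2.6 and 2.8, we have
\begin{equation}\label{Kilmoyer}
W_K\cap\lexp{x}{W_{K'}}=W_{K\cap\,\lexp{x}{K'}}
\qquad\text{and}\qquad\lexp{K}{W}\cap W_KxW_{K'}\ \subset\ xW_{K'}.
\end{equation}
Applied to reflections, the first formula gives $\Phi_K\cap x\Phi_{K'}=\Phi_{K\cap\,\lexp{x}{K'}}$. Also $x^{-1}\Phi_K^+$ and $x\Phi^+_{K'}$ are contained in~$\Phi^+$.

If $y$ is the longest element of $W_KyW_{K'}$, then $B\dot yB$ is dense in $P_K\dot yP_{K'}$. In that case $X_y$ is stable under $P_K\times P_{K'}$.

We let $G\times G$ act on functions by $((p,q)f)(g)=f(p^{-1}gq)$. For $y\in W$ and $\nu\in X^*(T)$ define a function $f_\nu$ on $B\dot yB$ by
$$f_\nu(u\dot ytu'):=\nu(t)\qquad(u,u'\in U_\emptyset,\ t\in T).$$
It has weight $(-y\nu,\nu)$ under $T\times T$. Set
$$\Gamma_y\ :=\ \{\nu\in X^*(T)\mid\langle\nu,\beta^\vee\rangle\geq0\text{ for all }\beta\in\CE_y\}.$$
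By Gordan's lemma this is a finitely generated monoid.

\begin{proposition}\label{Chevalley}
The functions $f_\nu$ for $\nu\in\Gamma_y$ extend to $X_y$ and form a basis of $k[X_y]^{U_\emptyset\times U_\emptyset}$.
\end{proposition}

\begin{proof}
An invariant function on $B\dot yB$ is determined by its restriction to $\dot yT$. So the $f_\nu$ for all $\nu$ form a basis of the invariant functions on $B\dot yB$. They have distinct weights, hence those which extend to $X_y$ form a basis of the invariant functions on~$X_y$.

The variety $X_y$ is normal (\cite{RR}). The complement of $B\dot yB$ in it is the union of the divisors $X_{ys_\beta}$ for $\beta\in\CE_y$. By Chevalley's formula, $f_\nu$ has order $\langle\nu,\beta^\vee\rangle$ along $X_{ys_\beta}$ (see \cite{GK19}, Section~2.2, where the opposite sign convention is used). Thus $f_\nu$ extends if and only if $\nu\in\Gamma_y$.
\end{proof}


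\section{Rings of automorphic forms}\label{Rings}

Let $\CZ=(G,P,Q,\varphi)$ be a connected algebraic zip datum. Thus $P$ and $Q$ are parabolic subgroups of the connected reductive group $G$, and $\varphi$ is an isogeny between their reductive quotients.

By \cite{PWZ11}, Proposition 3.7, the datum has a frame $(B,T,g)$. Replacing $P$ by $g^{-1}Pg$ and $\varphi$ by $\varphi\circ\inn(g)$ changes the action on $G$ only by the translation $h\mapsto g^{-1}h$. So we assume from now on that $g=1$. Then $P=P_I$ and $Q=P_J$ for subsets $I,J\subset S$, and $\varphi\colon L_I\to L_J$ is an isogeny with $\varphi(T)=T$ and $\varphi(N_I)=N_J$. It maps root subgroups to root subgroups and induces a bijection $\psi\colon I\to J$. For $K'\subset K\subset I$ it follows that
\begin{equation}\label{PhiLevi}
\varphi(L_K)=L_{\psi(K)},\qquad
\varphi(N_K)=N_{\psi(K)},\qquad
\varphi(U_{K'}\cap L_K)=U_{\psi(K')}\cap L_{\psi(K)}.
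\end{equation}
In particular $(G,P_K,P_{\psi(K)},\varphi|L_K)$ is again a connected algebraic zip datum.

\begin{definition}
For $K\subset I$ set
$$E_K^+\ :=\ \{(un,v\varphi(n))\mid u\in U_K,\ v\in U_{\psi(K)},\ n\in N_K\}\ \subset\ B\times B,$$
and for $y\in W$ set $R^K_y:=k[X_y]^{E_K^+}$. The torus $\{(t,\varphi(t))\mid t\in T\}$ normalizes $E_K^+$ and so defines a grading of $R^K_y$ by~$X^*(T)$.
\end{definition}

Thus $E^+_I=E^+$, and $R^I_y$ is the graded ring $R_y$ of Definition~\ref{1Def}.

To interpret this ring geometrically, put $E^{(K)}:=\{(p,q)\in E\mid p\in P_K\}$. By \eqref{PhiLevi} this group lies in $P_K\times P_{\psi(K)}$. The stack $\CF_K:=[E^{(K)}\backslash G]$ is a bundle of partial flag varieties $P/P_K$ over $[E\backslash G]$. For $\lambda\in X^*(T)$ let $\CV_K(\lambda)$ be the vector bundle on $\CF_K$ associated to the representation
$$V_K(\lambda)\ :=\ \{\phi\in k[P_K]\mid\phi(pb)=\lambda(b)\phi(p)\text{ for }p\in P_K,\ b\in B\}.$$
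Here $E^{(K)}$ acts by left translation through its first projection. The bundles $\CV(\lambda):=\CV_I(\lambda)$ are the automorphic vector bundles on $[E\backslash G]$.

\begin{lemma}\label{Sections}
If $y$ is the longest element of $W_KyW_{\psi(K)}$, there is an isomorphism of graded rings
$$\bigoplus_\lambda H^0\bigl([E^{(K)}\backslash X_y],\CV_K(\lambda)\bigr)\ \cong\ R_y.$$
\end{lemma}

\begin{proof}
A section of $\CV_K(\lambda)$ is a morphism $s\colon X_y\to V_K(\lambda)$ with $s(pgq^{-1})=p\cdot s(g)$ for all $(p,q)\in E^{(K)}$. The function $f(g):=s(g)(1)$ satisfies $f(b^{-1}gb')=\lambda(b)f(g)$ for all $(b,b')\in E^{(\emptyset)}$. As $E^{(\emptyset)}=E^+\rtimes T$, this means that $f\in R_{y,\lambda}$. The inverse map is given by $s(g)(ul):=f((ul)^{-1}g\varphi(l))$ for $u\in U_I$ and $l\in P_K\cap L_I$. Both maps are compatible with products.
\end{proof}


\section{Induction step}\label{Induction}

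We show that for suitable $y$ the ring $R^K_y$ does not change when $K$ is made smaller.

\begin{lemma}\label{Product}
For $K'\subset K\subset I$ we have $E^+_{K'}=(U_{K'}\times1)\cdot E^+_K$.
\end{lemma}

\begin{proof}
Every $n\in N_K$ is a product $n_1n_2$ with $n_1\in U_{K'}\cap L_K$ and $n_2\in N_{K'}$. With \eqref{PhiLevi} this shows that $E_K^+\subset E^+_{K'}$, and hence that the right hand side is contained in the left.

Conversely take $(u'n_2,v'\varphi(n_2))\in E^+_{K'}$. By \eqref{PhiLevi} we can write $v'=v\varphi(n_1)$ with $v\in U_{\psi(K)}$ and $n_1\in U_{K'}\cap L_K$. The given element is then equal to $(u'n_1^{-1},1)\cdot(n_1n_2,v\varphi(n_1n_2))$.
\end{proof}

\begin{proposition}\label{Step}
Let $K\subset I$, let $x$ be the shortest element of its double coset $W_KxW_{\psi(K)}$, and set $K':=K\cap\lexp{x}{\psi(K)}$. For any $y\in xW_{\psi(K)}$ the groups $E^+_K$ and $E^+_{K'}$ have the same orbits on $B\dot yB$. In particular $R^K_y=R^{K'}_y$ as graded rings.
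\end{proposition}

\begin{proof}
Take a root $\alpha\in\Phi^+_K\smallsetminus\Phi_{K'}$. Then $x^{-1}\alpha$ is positive, and by \eqref{Kilmoyer} it does not lie in $\Phi_{\psi(K)}$. Since $W_{\psi(K)}$ preserves $\Phi^+\smallsetminus\Phi_{\psi(K)}$, it follows that $y^{-1}\alpha\in\Phi^+\smallsetminus\Phi_{\psi(K)}$. The root subgroups of these $\alpha$ generate $U_{K'}\cap L_K$. Hence
$$U_{K'}\,\dot y\ =\ U_K\,(U_{K'}\cap L_K)\,\dot y\ \subset\ U_K\,\dot y\,U_{\psi(K)}.$$
The groups $U_{K'}$, $U_K$ and $U_{\psi(K)}$ are normal in~$B$. Thus the same inclusion holds with $\dot y$ replaced by any element of $B\dot yB$.

As $U_K\times U_{\psi(K)}\subset E_K^+$, the group $U_{K'}\times1$ therefore preserves every $E^+_K$-orbit in $B\dot yB$. The first assertion now follows from Lemma~\ref{Product}. It implies the second, because a function on $X_y$ is invariant if and only if it is constant on the orbits in the dense subset $B\dot yB$.
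\end{proof}

This is the counterpart for rings of invariants of \cite{PWZ11}, Proposition 4.7. There the smaller zip datum lives on a Levi subgroup and describes a single Bruhat cell. Here it lives on $G$ itself, so that it also controls the extension of functions to the boundary of the cell.

\begin{construction}\label{Stages}
Fix $w\in\lexp{I}{W}$ and set $K_0:=I$. Given $K_n$, let $x_n$ be the shortest and $y_n$ the longest element of $W_{K_n}wW_{\psi(K_n)}$, and set
$$K_{n+1}\ :=\ K_n\cap\lexp{x_n}{\psi(K_n)}.$$
A \emph{stage} of $\CZ$ is a pair $(K_n,y_n)$ obtained in this way, for some $w$ and some $n\geq0$.
\end{construction}

Every double coset $W_IyW_J$ meets $\lexp{I}{W}$. So $(I,y)$ is a stage whenever $y$ is the longest element of $W_IyW_J$, and in particular $(I,w_0)$ is one.

\begin{theorem}\label{Reduction}
For every stage $(K,y)$ we have $R_y=R^K_y$ as graded rings.
\end{theorem}

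\begin{proof}
Write $(K,y)=(K_n,y_n)$ and take $m<n$. Since $w\in\lexp{I}{W}\subset\lexp{K_m}{W}$, the second formula in \eqref{Kilmoyer} shows that $w\in x_mW_{\psi(K_m)}$. The definition of $K_{m+1}$ implies that $W_{K_{m+1}}x_m\subset x_mW_{\psi(K_m)}$. Together we find that
$$y\ \in\ W_{K_n}wW_{\psi(K_n)}\ \subset\ W_{K_{m+1}}wW_{\psi(K_{m+1})}\ \subset\ x_mW_{\psi(K_m)}.$$
Thus Proposition~\ref{Step} gives $R^{K_m}_y=R_y^{K_{m+1}}$. As this holds for all $m<n$, the theorem follows.
\end{proof}

We now relate the stages to the strata $G^w=E\cdot(B\dot wB)$ of \cite{PWZ11}.

\begin{proposition}\label{Geometry}
The morphism $[E^{(K_n)}\backslash X_{y_n}]\to[E\backslash G]$ is proper. For $n=0$ it is the inclusion of the closure of the Bruhat stratum $[E\backslash P\dot wQ]$. For all large $n$ its image is the closure of $[E\backslash G^w]$.
\end{proposition}

\begin{proof}
The source is closed in $\CF_{K_n}$, so the morphism is proper. Its image is therefore given by the closure of $E\cdot(P_{K_n}\dot wP_{\psi(K_n)})$. This settles the case $n=0$.

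For large $n$ the set $K:=K_n$ equals $K_{n+1}$, so that $\lexp{x_n}{\psi(K)}=K$. The double coset of $w$ is then $W_Kx_n$, and hence $w=x_n$. It follows that $\varphi\circ\inn(\dot w)$ is an isogeny of $L_{\psi(K)}$ which preserves the Borel subgroup $B\cap L_{\psi(K)}$. By a lemma of Steinberg (\cite{PWZ11}, Proposition 2.5 (a)), every element of $\dot wL_{\psi(K)}$ thus has the form $l\dot wb\varphi(l)^{-1}$ with $l\in L_K$ and $b\in B$. Consequently
$$B\dot wB\ \subset\ P_K\dot wP_{\psi(K)}\ =\ U_K\dot wL_{\psi(K)}U_{\psi(K)}\ \subset\ E\cdot(B\dot wB),$$
which proves the last assertion.
\end{proof}

For large $n$ the stack $[E^{(K_n)}\backslash X_{y_n}]$ is the compactification of the stratum by its canonical filtration; compare \cite{Kos18}.


\section{Finite generation}\label{Finite}

Fix a stage $(K,y)$. The variety $X_y$ is stable under $P_K\times P_{\psi(K)}$. Therefore the group $L_K\times L_K$ acts through $(l_1,l_2)\mapsto(l_1,\varphi(l_2))$ on
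$$A\ :=\ k[X_y]^{U_K\times U_{\psi(K)}}.$$

\begin{lemma}\label{Key}
\begin{itemize}
\item[(a)] The functions $f_\nu$ for $\nu\in\Gamma_y$ form a basis of $A^{N_K\times N_K}$. They have the pairwise distinct weights $(-y\nu,\nu\circ\varphi)$.
\item[(b)] If $L_K$ is embedded diagonally in $L_K\times L_K$, then $R_y=A^{N_K}$ as graded rings.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{PhiLevi} we have $U_KN_K=U_\emptyset=U_{\psi(K)}\varphi(N_K)$. Hence $A^{N_K\times N_K}=k[X_y]^{U_\emptyset\times U_\emptyset}$, and (a) follows from Proposition~\ref{Chevalley}. For (b) note that $E_K^+$ is generated by $U_K\times U_{\psi(K)}$ and the elements $(n,\varphi(n))$ for $n\in N_K$. Thus $A^{N_K}=R^K_y$, which equals $R_y$ by Theorem~\ref{Reduction}.
\end{proof}

\begin{theorem}\label{FG}
For every stage $(K,y)$ the ring $R_y$ is a finitely generated normal domain.
\end{theorem}

\begin{proof}
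We have $f_\nu f_{\nu'}=f_{\nu+\nu'}$. So by Lemma~\ref{Key} (a), the $L_K\times L_K$-algebra $A$ satisfies the hypotheses of Proposition~\ref{Contraction} for the finitely generated monoid
\begin{equation}\label{Gamma}
\Gamma\ :=\ \{(-y\nu,\nu\circ\varphi)\mid\nu\in\Gamma_y\}.
\end{equation}
Hence $A$ is finitely generated. Now regard $A$ as an algebra for the diagonal copy of~$L_K$. By Theorem~\ref{Grosshans} and Lemma~\ref{Key} (b), the ring $R_y=A^{N_K}$ is finitely generated. It is a normal domain because it is a ring of invariants in the normal domain $k[X_y]$.
\end{proof}

This proves Theorem~\ref{1Strata}. For the stage $(I,w_0)$ it gives the first assertion of Theorem~\ref{1FG}.


\section{The cone of weights}\label{Weights}

\begin{theorem}\label{Cone}
For every stage $(K,y)$ we have
$$C_y\ =\ \bigl\{\lambda\in X^*(T)_\BQ\bigm|(-y\nu,\nu\circ\varphi,\lambda)\in\CT(L_K)\text{ for some }\nu\in\BQ_{\geq0}\Gamma_y\bigr\}.$$
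\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{Finite}. Lemma~\ref{Key} (b) says that $C_y=C_{L_K}(A)$ for the diagonal action. Apply Proposition~\ref{Contraction} (b) to the diagonal embedding $L_K\to L_K\times L_K$ and the monoid \eqref{Gamma}. It shows that $C_y=C_{L_K}(S(\Gamma))$, where
$$S(\Gamma)\ =\ \bigoplus_{\nu\in\Gamma_y}\nabla(-y\nu)\otimes\nabla(\nu\circ\varphi)$$
and both tensor factors are formed for~$L_K$. By Proposition~\ref{LR}, a character $\lambda$ is a weight of $S(\Gamma)^{N_K}$ if and only if $c^\lambda_{-y\nu,\,\nu\circ\varphi}\neq0$ for some $\nu\in\Gamma_y$. The last assertion of that proposition allows us to clear the denominators of $\nu$ and $\lambda$ simultaneously, and the formula follows.
\end{proof}

Since $\BQ_{\geq0}\Gamma_y$ is defined by the inequalities $\langle\nu,\beta^\vee\rangle\geq0$ for $\beta\in\CE_y$, this is Theorem~\ref{1Cone}.


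\section{Frobenius zip data}\label{Frobenius}

Let $G$ be a connected reductive group over $\BF_q$ with Frobenius endomorphism $F$, and let $k=\overline{\BF}_q$. After conjugating the cocharacter $\mu$, we may assume that its parabolic subgroup is $P=P_I$, with Levi component $L=L_I$, for an $F$-stable pair $T\subset B$. The stack of $G$-zips of type $\mu$ belongs to the zip datum $(G,P,F(P^-),F)$, where $P^-$ is the opposite parabolic.

Put $z:=F(w_I)w_0$. Then $\lexp{z}{B}\subset F(P^-)$ and $\lexp{z}{B}\cap F(L)=B\cap F(L)$. Right translation by $\dot z$ therefore brings this datum into the form of Section~\ref{Rings}, with
$$Q=\dot z^{-1}F(P^-)\dot z\qquad\text{and}\qquad\varphi=\inn(\dot z^{-1})\circ F.$$
By Lemma~\ref{Sections} we have $R_{\rm zip}=R_{w_0}$. The articles of Goldring, Imai and Koskivirta use the opposite sign both for weights and for positive roots. The statements below read the same in their convention.

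\begin{corollary}\label{FrobFG}
\begin{itemize}
\item[(a)] The ring $R_{\rm zip}$ is finitely generated.
\item[(b)] The characters $\lambda$ for which $\CV(\lambda)$ has a nonzero section on $[E\backslash G]$ form a finitely generated monoid. There is one integer $m\geq1$ such that $m\lambda$ lies in this monoid for all characters $\lambda$ in the zip cone.
\item[(c)] For every character $\lambda$, the dimension of $H^0([E\backslash G],\CV(n\lambda))$ is a quasi-polynomial in $n$ for large~$n$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is Theorem~\ref{FG}. As $R_{\rm zip}$ is a domain, the monoid in (b) is generated by the degrees of nonzero homogeneous generators. Its saturation is finitely generated by Gordan's lemma, which gives~$m$.

For (c), the group $E$ has a dense orbit in $G$ (\cite{PWZ11}, Proposition 7.3 and Theorem 7.5), so that $R_{w_0,0}=k$. The graded algebra $\bigoplus_{n\geq0}R_{w_0,n\lambda}$ is the ring of invariants of a torus in $R_{\rm zip}[t]$, where $t$ has weight~$-\lambda$. It is therefore finitely generated, and (c) is the usual property of its Hilbert function.
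\end{proof}

Write $F^*\xi:=\xi\circ F$. Then $F^*=q\tau$ for an automorphism $\tau$ of finite order of the based root datum.

\begin{corollary}\label{FrobCone}
A weight $\lambda\in X^*(T)_\BQ$ lies in the zip cone if and only if there is a dominant weight $\xi\in X^*(T)_\BQ$ of $G$ with
$$(\xi,\ -w_IF^*\xi,\ \lambda)\ \in\ \CT(L).$$
For a fixed based root datum and fixed $\tau$ and $I$, there is a finite list of linear inequalities with coefficients in $\mathbb{Z}[q]$ which defines the zip cone for all sufficiently large~$q$.
\end{corollary}

\begin{proof}
The set $\CE_{w_0}$ consists of the simple roots, so $\Gamma_{w_0}$ is the monoid of dominant weights. Substitute $\xi=-w_0\nu$ in Theorem~\ref{Cone}. Then
$$\nu\circ\varphi\ =\ F^*(z\nu)\ =\ w_IF^*(w_0\nu)\ =\ -w_IF^*\xi,$$
which gives the first assertion.

The cone $\CT(L)$ is rational polyhedral and does not depend on~$q$. Thus the zip cone is the projection of a cone defined by finitely many inequalities in $(\xi,\lambda)$ with coefficients in $\mathbb{Z}[q]$. Eliminating $\xi$ by the Fourier--Motzkin procedure requires the signs of only finitely many polynomials in $q$, and these signs are constant for large~$q$.
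\end{proof}

We end by checking the formula against known results.

\begin{remark}
Taking for $\lambda$ the highest weight $\xi-w_IF^*\xi$ of the tensor product gives the cone spanned by the weights of the partial Hasse invariants.

Next suppose that $\eta:=-w_I\lambda$ is dominant for $G$, which means that $\lambda$ lies in the Griffiths--Schmid cone. Then $\xi:=\sum_{j\geq1}(F^*)^{-j}\eta$ is rational and dominant, and it satisfies $F^*\xi=\xi+\eta$. Hence $(\xi,\eta,F^*\xi)\in\CT(L)$. By duality we obtain $(\xi,-w_IF^*\xi,\lambda)\in\CT(L)$. This gives a short proof that the zip cone contains the Griffiths--Schmid cone, a result of \cite{IK26}.
\end{remark}

\begin{example}
Let $G$ be the unitary group in three variables, with $L=\mathrm{GL}_2\times\mathrm{GL}_1$. Here $F^*(a_1,a_2,a_3)=-q(a_3,a_2,a_1)$. Central weights $\xi$ show that the zip cone is invariant under translation by $\BQ\cdot(1,1,1)$. So we may take $\xi=(a,0,-b)$ with $a,b\geq0$, and then $-w_IF^*\xi=(0,-qb,qa)$. By the Clebsch--Gordan rule, the possible $\lambda$ are
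$$(a-j,\ j-qb,\ qa-b)\qquad\text{with}\quad0\leq j\leq\min(a,qb).$$
The cone of these triples $(a,b,j)$ is spanned by $(1,0,0)$, $(0,1,0)$ and $(q,1,q)$. After subtracting the last coordinate of $\lambda$ from the first two, they give the weights $(1-q,-q)$, $(1,1-q)$ and $(1-q^2,1-q^2)$. The zip cone therefore consists of the $(a_1,a_2,0)$ with $a_1\geq a_2$ and $(q-1)a_1+a_2\leq0$, up to multiples of $(1,1,1)$. This is the known answer in this case (\cite{IK21}, \cite{GK22a}).
\end{example}


\begin{thebibliography}{PWZ15}

\bibitem[BK]{BK} P.~Belkale, S.~Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006).

\bibitem[BS]{BS} A.~Berenstein, R.~Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. 13 (2000).

\bibitem[GK18]{GK18} W.~Goldring, J.-S.~Koskivirta, \emph{Automorphic vector bundles with global sections on $G$-$\mathrm{Zip}^{\CZ}$-schemes}, Compos. Math. 154 (2018).

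\bibitem[GK19]{GK19} W.~Goldring, J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).

\bibitem[GK22a]{GK22a} W.~Goldring, J.-S.~Koskivirta, \emph{Divisibility of mod $p$ automorphic forms and the cone conjecture for certain Shimura varieties of Hodge-type}, arXiv:2211.16817.

\bibitem[GK22b]{GK22b} W.~Goldring, J.-S.~Koskivirta, \emph{Griffiths--Schmid conditions for automorphic forms via characteristic $p$}, arXiv:2211.16819.

\bibitem[Gro92]{Gro92} F.~D.~Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. 107 (1992).

\bibitem[Gro97]{Gro97} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[IK21]{IK21} N.~Imai, J.-S.~Koskivirta, \emph{Automorphic vector bundles on the stack of $G$-zips}, Forum Math. Sigma 9 (2021).

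\bibitem[IK26]{IK26} N.~Imai, J.-S.~Koskivirta, \emph{Weights of mod $p$ automorphic forms and partial Hasse invariants}, with an appendix by W.~Goldring, \'Epijournal G\'eom. Alg\'ebrique 10 (2026), Article 8.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Kos18]{Kos18} J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort strata}, Canad. Math. Bull. 61 (2018).

\bibitem[Kos19]{Kos19} J.-S.~Koskivirta, \emph{Automorphic forms on the stack of $G$-zips}, Results Math. 74 (2019).

\bibitem[Kos23]{Kos23} J.-S.~Koskivirta, \emph{A vanishing theorem for vector-valued Siegel automorphic forms in characteristic $p$}, arXiv:2308.06870.

\bibitem[Kos24a]{Kos24a} J.-S.~Koskivirta, \emph{The stack of $G$-zips is a Mori dream space}, arXiv:2402.09852.

\bibitem[Kos24b]{Kos24b} J.-S.~Koskivirta, \emph{The cone conjecture for vector-valued Siegel automorphic forms}, arXiv:2403.16093.

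\bibitem[KW]{KW} J.-S.~Koskivirta, T.~Wedhorn, \emph{Generalized $\mu$-ordinary Hasse invariants}, J. Algebra 502 (2018).

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Parabolic character sheaves I}, Moscow Math. J. 4 (2004).

\bibitem[Pop]{Pop} V.~L.~Popov, \emph{Contractions of actions of reductive algebraic groups}, Mat. Sb. 130 (1986).

\bibitem[PWZ11]{PWZ11} R.~Pink, T.~Wedhorn, P.~Ziegler, \emph{Algebraic zip data}, Doc. Math. 16 (2011).

\bibitem[PWZ15]{PWZ15} R.~Pink, T.~Wedhorn, P.~Ziegler, \emph{$F$-zips with additional structure}, Pacific J. Math. 274 (2015).

\bibitem[RR]{RR} S.~Ramanan, A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. 79 (1985).

\bibitem[Zha]{Zha} C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad. J. Math. 70 (2018).

\end{thebibliography}

\end{document}
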